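# Poincaré supersymmetry of $su(1,N|M)$-superconformal mechanics with a radial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact number of Poincaré supercharges of $su(1,N|M)$-superconformal mechanics, $N\ge2$, with any analytic radial potential that prevents collisions, in flat space, on the sphere and on the hyperboloid. Contrary to an earlier conclusion, the repulsive Coulomb-like system has undeformed $\mathcal N=2M$ supersymmetry, as well as its $su(1|M)$ deformation. We give the supercharges explicitly and quantize the undeformed ones. If the system has an equilibrium, a single supercharge forces the potential to be the Coulomb or the oscillator one. The number of undeformed supercharges is then either zero or a complex Hurwitz–Radon number. We also list all systems with deformed $\mathcal N=2M$ supersymmetry, and show that the bounded motion of the attractive Coulomb-like system has hidden $u(N|M)$ symmetry.

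## 1. Introduction

A Kähler structure on the phase space offers a short route to extended supersymmetry. Treating the Lobachevsky plane as a phase space, one obtains $su(1,1|M)$-superconformal mechanics for every $M$ [1]. The noncompact complex projective space describes in a similar way a large class of superintegrable systems [2].

Khastyan, Krivonos and Nersessian combined these constructions into $su(1,N|M)$-superconformal mechanics on the superspace $\widetilde{\mathbb{CP}}^{N|M}$ [3]. They added oscillator and Coulomb potentials to it. For the oscillator they found deformed $\mathcal N=2M$ Poincaré supersymmetry of the type studied in [4]. For the repulsive Coulomb potential, where supersymmetry had been anticipated in [2], two Ansätze failed, and they concluded that neither $\mathcal N=2M$ supersymmetry nor its deformation exists. Spheres and hyperboloids were left open.

Several related results are known. The hydrogen atom has $\mathcal N=2$ extensions [5,6], with a conserved Runge–Lenz vector in any dimension [6]. For the Dirac equation, a Runge–Lenz-type Ansatz for the supercharge singles out the Coulomb potential [7]. Families of extended supersymmetric Hamiltonians with a given positive bosonic part were constructed for one degree of freedom in [8]. To our knowledge, the supersymmetry of the Hamiltonians of [3] has not been determined.

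In the present paper we determine it for an arbitrary potential, with no Ansatz for the supercharges. For the flat systems of [3] with $N\ge2$ the answer is as follows.

| Potential | Maximal number of undeformed supercharges | $\mathcal N=2M$, deformed or not |
|---|---|---|
| $\gamma/r$, $\gamma\ge0$ | $2M$ | yes |
| $\gamma/r$, $\gamma<0$ | $2d+2$ if $M=N=2^d\cdot\text{odd}$; zero if $M\neq N$ | only for $N=M=2$ |
| $\omega^2r^2/2$ | $0$ | yes |
| any other, with an equilibrium | $0$ | no |
| no equilibrium, energy bounded below | $2M$ | yes |

Thus, for undeformed supersymmetry, the contrast between the oscillator and Coulomb systems is opposite to the one drawn in [3]. We derive the classification for any constant curvature and any frequencies of the angular and fermionic variables.

The paper is organized as follows. In *Section 2* we define the systems and the superalgebras. In *Section 3* we construct conserved canonical variables and treat the systems without equilibria. In *Section 4* we construct the supercharges and hidden symmetries of the oscillator- and Coulomb-like systems. In *Section 5* we prove that nothing more is possible and state the classification. In *Section 6* we quantize the Coulomb-like system. *Section 7* contains final remarks.

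## 2. Phase superspace and supersymmetry algebra

The superspace $\widetilde{\mathbb{CP}}^{N|M}$ has global canonical coordinates [3]: a radius $r>0$, its momentum $p$, complex bosons $a_\alpha$ with $\alpha=1,\dots,N-1$, and complex fermions $\chi_A$ with $A=1,\dots,M$. In the notation of [3], $a_\alpha=rz^\alpha/\sqrt2$ and $\chi_A=r\theta^A/\sqrt2$. Our conjugation reverses the order of factors, so $\bar\chi\chi$ is real and stands for $i\bar\chi\chi$ of [3].

Put $\xi_i=(a_\alpha,\chi_A)$ and rescale the graded Poisson bracket:
$$
[F,G]:=-i\{F,G\},\qquad [r,p]=-i,\qquad[\xi_i,\bar\xi_j]=\delta_{ij},\qquad \dot F=i[F,H].\tag{1}
$$
For a space of curvature $\kappa$ introduce
$$
s=\frac{\sin\sqrt\kappa\, r}{\sqrt\kappa},\qquad \rho=\frac{s'}{s},\qquad u=\frac1{s^2}=\rho^2+\kappa=-\rho' .
$$
In flat space $s=r$ and $\rho=1/r$. We study the Hamiltonians
$$
H=\frac{p^2}2+U_I(r),\qquad U_I=\frac{I^2u}{2}+V,\qquad I=g+\sum_\alpha n_\alpha\bar a_\alpha a_\alpha+\sum_A m_A\bar\chi_A\chi_A,\tag{2}
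$$
with $g>0$ and positive *weights* $w_i=(n_\alpha,m_A)$. We write $H_0$ for the bosonic part of $H$, and $U:=U_g$.

For $\kappa=0$, $V=0$ and unit weights, this is the $su(1,N|M)$-superconformal mechanics. Integer $n_\alpha$ give the action-angle form of the superintegrable systems of [3,9].

Throughout, $N\ge2$, $M\ge1$, $V$ is real analytic on the radial interval $(0,r_*)$, and $U\to+\infty$ as $r\to0$. For $\kappa\le0$ we take $r_*=\infty$. For $\kappa>0$ we take $r_*\le\pi/\sqrt\kappa$ and require $U\to+\infty$ as $r\to r_*$. We call the system *trapping* if $U$ has a critical point, that is, if $H_0$ has an equilibrium. Otherwise we call it *scattering*.

The equations of motion read
$$
\dot I=0,\qquad\dot\xi_i=iw_i\Omega\,\xi_i,\qquad \dot\rho=-up,\qquad\dot p=u\,(I^2\rho+V_\rho),\qquad \Omega:=Iu .\tag{3}
$$
Functions of $(r,p,I)$, and identities between them, extend to the superspace by Taylor expansion in the fermionic part of $I$.

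By *supercharges* we mean real odd functions $\mathcal Q_1,\dots,\mathcal Q_{\mathcal N}$, smooth on the whole phase superspace, such that
$$
[\mathcal Q_k,\mathcal Q_l]=2\delta_{kl}(H-E_0)+G_{kl},\qquad \dot{\mathcal Q}_k=\sum_l\Lambda_{kl}\mathcal Q_l .\tag{4}
$$
Here $E_0$ and $\Lambda_{kl}$ are real constants, $G_{kl}$ vanishes at $\chi=0$, and each $[G_{kl},\mathcal Q_m]$ is a constant linear combination of the supercharges.

The supersymmetry is *undeformed* if $G_{kl}=0$. In that case $\dot{\mathcal Q}_k=0$ by the Jacobi identity. The deformed algebra found in [3] for the potential $\omega^2r^2/2$ is of the type (4). Complex supercharges $Q_A$ are converted to real ones by taking $Q_A+\bar Q_A$ and $i(Q_A-\bar Q_A)$.

## 3. Conserved canonical variables and scattering systems

For a real function $\sigma(r,p,I)$ define
$$
\zeta_i=e^{-iw_i\sigma}\xi_i .\tag{5}
$$
We have $[\xi_i,\sigma]=w_i\sigma_I\xi_i$ and $[\sigma,\bar\xi_j]=w_j\sigma_I\bar\xi_j$, where $\sigma_I=\partial\sigma/\partial I$. Therefore
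$$
[\zeta_i,\bar\zeta_j]=e^{i(w_j-w_i)\sigma}\big(\delta_{ij}+iw_j[\xi_i,\sigma]\bar\xi_j-iw_i\xi_i[\sigma,\bar\xi_j]\big)=\delta_{ij}.
$$
The same cancellation gives $[\zeta_i,\zeta_j]=0$. Hence *the $\zeta_i$ are canonical for any $\sigma$, and by (3) they are conserved if $\dot\sigma=\Omega$.*

Compensating the rotation of a fermion by a bosonic factor is a known device [10,8]. What matters here is that the phase depends on the fermions through $I$, which keeps the brackets canonical for every $M$.

Consider a scattering system. Then $\kappa\le0$, $u'<0$ and $U'<0$, so $\dot p=-U_I'>0$ for all $I\ge g$. Since $U_I\to+\infty$ at $r=0$, every trajectory crosses $p=0$ exactly once, and does so transversally. The integral $\sigma=\int\Omega\,dt$, taken from this crossing, is therefore a smooth function of $(r,p,I)$ with $\dot\sigma=\Omega$.

Suppose $E_0:=\inf U$ is finite. Then $H_0>E_0$ everywhere, and for any real $\mu$ we can set
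$$
Q_A=\bar\zeta_A\sqrt{H-E_0-\mu F},\qquad F=\sum_B\bar\zeta_B\zeta_B .\tag{6}
$$
Since $H$ commutes with $\zeta_A$, and $[\zeta_A,F]=\zeta_A$, we get
$$
[Q_A,\bar Q_B]=\delta_{AB}(H-E_0)+\mu\,(\bar\zeta_A\zeta_B-\delta_{AB}F),\tag{7}
$$
$$
[Q_A,Q_B]=[Q_A,H]=0,\qquad[\bar\zeta_A\zeta_B,Q_C]=\delta_{BC}Q_A .
$$
So *every scattering system with $U$ bounded below has undeformed $\mathcal N=2M$ supersymmetry ($\mu=0$), and also its $su(1|M)$ deformation with arbitrary parameter $\mu$.*

## 4. Oscillator- and Coulomb-like systems

For these potentials the phase $\sigma$ comes from the complex factors used in [11] to build bosonic constants of motion. For the Coulomb potential put
$$
V=\gamma\rho,\quad \nu=1,\quad e(I)=\frac{\kappa I^2}{2}-\frac{\gamma^2}{2I^2},\quad R=\frac{p-iI\rho-i\gamma/I}{\sqrt2}.\tag{8}
$$
For the oscillator, where $\rho>0$ and $\omega>0$, put
$$
V=\frac{\omega^2}{2\rho^2},\quad\nu=2,\quad e(I)=\frac{\kappa I^2}{2}+\omega I,\quad R=\frac{(p-iI\rho)^2+\omega^2/\rho^2}{\sqrt{2p^2+2(I\rho+\omega/\rho)^2}} .\tag{9}
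$$
In both cases (2) and (3) give
$$
\dot R=i\nu\Omega R,\qquad \bar RR=H-e(I).\tag{10}
$$
Thus, wherever $R\ne0$, we can locally take $\sigma=\nu^{-1}\arg R$.

### A. Repulsive Coulomb system

Let $\kappa=0$, $\gamma\ge0$ and $m_A=1$. Then $R$ never vanishes, $E_0=0$, and (6) with $\mu=0$ becomes
$$
Q_A=\bar\chi_A\Big(p-\frac{iI}{r}-\frac{i\gamma}{I}\Big)\sqrt{\frac{H}{2H+\gamma^2/I^2}}\;:\qquad [Q_A,\bar Q_B]=\delta_{AB}H,\qquad[Q_A,Q_B]=0 .\tag{11}
$$
Here $H=p^2/2+I^2/2r^2+\gamma/r$ is exactly the Coulomb-like Hamiltonian of [3]. At $\gamma=0$ we recover the superconformal supercharges of that paper. Hence *this system has undeformed $\mathcal N=2M$ Poincaré supersymmetry for all $M$.*

The derivation of (11) does not involve the form of the bosonic part of $I$. It holds for $I=\sqrt{2\mathcal I}+\sum_A\bar\chi_A\chi_A$ with any positive angular Hamiltonian $\mathcal I$, for example that of a rational Calogero model.

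### B. Flat oscillator

For $\kappa=0$ and $V=\omega^2r^2/2$, the function $Z=p-iI/r-i\omega r$ lies in the lower half-plane and obeys $\dot Z=i(\Omega-\omega)Z$. Taking $\sigma=\arg Z$ in (5), we get $\dot\zeta_A=im_A\omega\zeta_A$. Hence
$$
H':=H-\omega\sum_Am_A\bar\zeta_A\zeta_A
$$
commutes with all $\zeta_A$ and has a positive bosonic part. The functions $Q_A=\bar\zeta_A\sqrt{H'}$ satisfy $[Q_A,\bar Q_B]=\delta_{AB}H'$, $[Q_A,Q_B]=0$ and $\dot Q_A=-im_A\omega Q_A$. So the flat oscillator has a deformed algebra (4) with $\mathcal N=2M$ for all weights.

### C. Bounded motion and hidden superalgebra

Now let the system (8) or (9) be trapping. The function $R$ vanishes at $p=0$, $\rho=\rho_c$, where $\rho_c=-\gamma/I^2$ or $\rho_c=\sqrt{\omega/I}$, respectively. In both cases $e'(I)=I(\rho_c^2+\kappa)$, so $e'(g)>0$. The unique equilibrium is $R=a_\alpha=0$, and it has energy $e(g)$.

Let $[g,J_*)$ be the largest interval on which $e'>0$. On this interval $\inf_rU_I=e(I)$, and $\inf_r U_I$ is nondecreasing for all $I$. In the region $\mathcal B=\{H_0<e(J_*)\}$ we can therefore define $J$ by
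$$
H=e(J),
$$
and the bosonic parts obey $g\le I\le J<J_*$. This $J$ is the principal action variable of [9]. For $\kappa>0$ and for the flat oscillator, $\mathcal B$ is the whole phase superspace. For the flat Coulomb system it is the region of negative energy.

On $\mathcal B$ introduce one more bosonic variable and one more weight:
$$
a_N:=R\,\sqrt{\frac{J-I}{\nu\,(e(J)-e(I))}},\qquad n_N:=\nu .
$$
The quotient under the root is smooth and positive, including at $J=I$. By (10),
$$
J-g=\sum_{b=1}^Nn_b\bar a_ba_b+\sum_Am_A\bar\chi_A\chi_A .\tag{12}
$$

Consider the bilinears $\bar xy$, where $x,y\in\{a_1,\dots,a_N,\chi_1,\dots,\chi_M\}$ have equal weights. They are conserved by (3) and (10). Where $R\neq0$, they are obtained by the substitution
$$
\xi_i\to\zeta_i,\qquad a_N,\ \bar a_N\to\Big[\Big(J-g-\sum_i w_i\bar\zeta_i\zeta_i\Big)\big/\nu\Big]^{1/2},
$$
in which the $\zeta_i$ are canonical and commute with $J$.

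The same description applies to a system of free oscillators, where $a_N$ is an independent canonical variable, $J$ is defined by (12), and $\sigma=\nu^{-1}\arg a_N$. The brackets of the bilinears thus coincide in the two systems. By continuity this remains true at $R=0$.

Hence *the bounded motion has the symmetry superalgebra $\bigoplus_wu(N_w|M_w)$*, where $N_w$ and $M_w$ count the bosons and fermions of weight $w$. For the Coulomb system with unit weights it is $u(N|M)$, at any curvature.

Suppose now that $M=N$ and that $(m_1,\dots,m_N)$ is a permutation of $(n_1,\dots,n_N)$. Take matrices $C_1,\dots,C_{\mathcal N}$ with
$$
C_k^\dagger C_l+C_l^\dagger C_k=2\delta_{kl},\qquad (C_k)_{Ab}=0\ \text{ unless }\ m_A=n_b .\tag{13}
$$
Every real combination $\sum\lambda_kC_k$ is $|\lambda|$ times a unitary matrix, so $C_kC_l^\dagger+C_lC_k^\dagger=2\delta_{kl}$ as well.

In each weight block, (13) says that $C_1$ is unitary and that the $C_1^\dagger C_k$, $k\ge2$, are anti-Hermitian generators of a complex Clifford algebra. Such matrices exist precisely when the size of the block is divisible by $2^{\lfloor(\mathcal N-1)/2\rfloor}$. Let $2^d$ be the largest power of two dividing the multiplicities of all the weights. Then (13) is solvable precisely for
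$$
\mathcal N\le2d+2,\tag{14}
$$
which is the complex Hurwitz–Radon number [12].

Using $[\bar\chi_Aa_b,\bar a_c\chi_B]=\delta_{bc}\bar\chi_A\chi_B+\delta_{AB}\bar a_ca_b$ and (12), we obtain on $\mathcal B$
$$
\mathcal Q_k=\sqrt{\frac{e(J)-e(g)}{J-g}}\;\sum_{A,b}\sqrt{n_b}\,\bar\chi_A(C_k)_{Ab}\,a_b+\text{c.c.}\;:\qquad[\mathcal Q_k,\mathcal Q_l]=2\delta_{kl}\big(H-e(g)\big).\tag{15}
$$

### D. Continuation to unbounded motion

If $\mathcal B$ is not the whole space, we still need globally smooth supercharges. The functions (15) have the form $\bar\chi C_kf+\text{c.c.}$, where $f_\alpha=y_\alpha a_\alpha$, $f_N=y_NR$, and the $y_b$ are positive functions of $H$ and $I$.

Choose $e(g)<E_1<E_2<e(J_*)$ and a smooth cutoff $0\le\tau(H)\le1$, equal to one below $E_1$ and to zero above $E_2$. Replacing $y_b$ by $\tau y_b+1-\tau$, we get global odd constants of motion $\widetilde{\mathcal Q}_k$. The bosonic part of their bracket is $2\delta_{kl}|f|^2$, and $f$ vanishes only at the equilibrium. Away from it put
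$$
\Gamma_k=\frac{\widetilde{\mathcal Q}_k}{\sqrt{[\widetilde{\mathcal Q}_1,\widetilde{\mathcal Q}_1]}}\;:\qquad[\Gamma_k,\Gamma_l]=\delta_{kl}+T_{kl}.
$$
The error $T_{kl}$ vanishes at $\chi=0$, and vanishes identically for $H_0<E_1$. We remove it by a Koszul homotopy, as in the construction of a BRST charge [13].

Write $O(j)$ for terms of order at least $j$ in the fermions, and suppose $T_{kl}=O(j)$ with $j\ge2$ even. With real commuting parameters $\lambda_k$ define
$$
\Gamma=\sum_k\lambda_k\Gamma_k,\qquad T=\sum_{k,l}\lambda_k\lambda_lT_{kl},\qquad \mathsf d=[\Gamma,\cdot\,],\qquad \mathsf h=\sum_k\Gamma_k\frac{\partial}{\partial\lambda_k}.
$$
The Jacobi identity gives $\mathsf dT=0$. To leading order in the fermions, $\mathsf d^2=0$ and
$$
L:=\mathsf{dh}+\mathsf{hd}=\sum_k\lambda_k\frac\partial{\partial\lambda_k}+\sum_k\Gamma_k[\Gamma_k,\cdot\,].
$$
To this order the operators $\Gamma_k[\Gamma_k,\cdot\,]$ are commuting projectors. So on expressions quadratic in $\lambda$, the operator $L$ is diagonalizable with eigenvalues in $\{2,\dots,\mathcal N+2\}$.

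Let $P$ be a polynomial equal to $1/x$ on this set, and put $X=\mathsf hP(L)T$. This function is odd, linear in $\lambda$ and $O(j+1)$. Since $L$ commutes with $\mathsf d$ to leading order, $\mathsf dX=T+O(j+2)$. The real part of $X$ obeys the same equation, so we may take $X$ real. Then
$$
[\Gamma-\tfrac12X,\Gamma-\tfrac12X]=|\lambda|^2+T-\mathsf dX+O(2j)=|\lambda|^2+O(j+2).
$$
After at most $M$ such steps the error is zero.

Each step uses only products and brackets of constants of motion, and changes nothing for $H_0<E_1$. With the corrected $\Gamma_k$, the functions $\mathcal Q_k=\sqrt{2(H-e(g))}\,\Gamma_k$ therefore satisfy the Poincaré superalgebra. They agree with (15) near the equilibrium, so they are smooth there.

So *with matching weights, every trapping oscillator- or Coulomb-like system has $2d+2$ globally defined undeformed supercharges.*

## 5. Classification

Let $\mathcal Q_k$ be arbitrary supercharges. Expand them as $\mathcal Q_k=\sum_A\bar\chi_Af_{kA}+\text{c.c.}+O(3)$, where each $f_k$ is a smooth $\mathbb C^M$-valued function on the bosonic phase space. With $\mathbf m=\operatorname{diag}(m_A)$, the lowest orders of (4) are
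$$
\operatorname{Re}f_k^\dagger f_l=\delta_{kl}(H_0-E_0),\qquad\dot f_k=i\Omega\,\mathbf mf_k+\sum_l\Lambda_{kl}f_l .\tag{16}
$$
The first equation gives $H_0\ge E_0$ and $\mathcal N\le2M$. Together with Section 3, this settles the scattering case. Its time derivative shows that $\Lambda$ is antisymmetric. In subsections A and B the system is trapping.

### A. Conserved supercharges ($\Lambda=0$)

**The equilibrium.** Let $x_0$ be an equilibrium, with $r=r_0$, $p=a_\alpha=0$, and put $\Omega_0=gu(r_0)$. By (16), $f_k(x_0)=0$. Hence $H_0(x_0)=E_0$, and the quadratic part of $H_0$ at $x_0$ is
$$
\frac{p^2}2+\frac{U''(r_0)}{2}(r-r_0)^2+\Omega_0\sum_\alpha n_\alpha|a_\alpha|^2=|df_k|^2 .\tag{17}
$$
The linearized vector field $\mathcal L$ obeys $df_k\circ\mathcal L=i\Omega_0\mathbf m\,df_k$. If $U''(r_0)=0$, then $\mathcal L\partial_r=0$ and $\mathcal L\partial_p=\partial_r$. This gives first $df_k(\partial_r)=0$ and then $df_k(\partial_p)=0$, contradicting (17). So $x_0$ is a nondegenerate minimum, and $f_1$ is an immersion on a compact invariant neighbourhood of it.

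**Isochrony.** In the time $\theta$ defined by $d\theta=\Omega\,dt$, the function $f_1$ evolves by the unitary matrices $e^{i\mathbf m\theta}$. The $\theta$-flow thus preserves the Riemannian metric $|df_1|^2$, and its differential is bounded uniformly in $\theta$. By (3) the radial motion is
$$
\rho_{\theta\theta}+W'(\rho)=0,\qquad W=\frac{\rho^2}{2}+\varepsilon V,\qquad\varepsilon=I^{-2}.\tag{18}
$$
In this section primes on $V$ and $W$ denote derivatives in $\rho$.

Let $\mathcal T(x)$ be the period of (18) for a noncircular initial point $x$ near $x_0$. Differentiate the identity $\rho(\theta+j\mathcal T(x);x)=\rho(\theta;x)$ in $x$. It shows that $j\rho_\theta\,d\mathcal T$ stays bounded for all integers $j$, so $d\mathcal T=0$. Write $\mathcal T=2\pi/\nu$. Since $N\ge2$, the value of $I$ varies near $x_0$. Thus the small oscillations of (18) have the same period for all amplitudes and for a whole interval of $\varepsilon$.

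**The potential.** We now follow the classical argument of Bertrand [14]. Let $\rho_c(\varepsilon)$ be the minimum of $W$.

Suppose first that $\rho(r_0)\ne0$. The equation $\rho_c+\varepsilon V'(\rho_c)=0$ shows that $\rho_c$ varies with $\varepsilon$. The condition $W''(\rho_c)=\nu^2$ then gives $\rho V''=(1-\nu^2)V'$ on an interval. Consequently, at $\rho_c$,
$$
W'''=\frac{\nu^2(1-\nu^2)}{\rho_c},\qquad W''''=-\frac{\nu^2(1-\nu^4)}{\rho_c^2}.
$$
The first amplitude correction to the period is proportional to
$$
5(W''')^2-3W''W''''=2\nu^4(1-\nu^2)(4-\nu^2)/\rho_c^2 .
$$
Hence $\nu=1$ or $\nu=2$. By analyticity, $V$ is everywhere given by (8) or (9), up to a constant.

Suppose next that $\rho(r_0)=0$, which is the equator of the sphere. Then $V'(0)=0$ and $\rho_c\equiv0$. Constancy of $1+\varepsilon V''(0)$ gives $V''(0)=0$ and $\nu=1$. Normalize $V(0)=0$ and assume that $V=v\rho^j+\dots$ with $v\ne0$, $j\ge3$. Solve $\rho^2+2\varepsilon V=\eta^2$ for $\rho(\eta)=\eta+\dots$:
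$$
\rho(\eta)=\eta-\varepsilon\frac{V(\eta)}{\eta}+\frac{\varepsilon^2}{2\eta}\frac{d}{d\eta}\frac{V(\eta)^2}{\eta}+O(\varepsilon^3).
$$
The period at amplitude $\eta_0$ is $\int_0^{2\pi}\rho_\eta(\eta_0\sin\phi)\,d\phi$, so all odd Taylor coefficients of $\rho(\eta)$ beyond the first must vanish. But the coefficient of $\eta^{2j-3}$ is a polynomial in $\varepsilon$ with quadratic term $(j-\frac12)v^2\varepsilon^2$, and it cannot vanish on an interval. Hence $V$ is constant, which is (8) with $\gamma=0$.

**Undeformed supersymmetry.** On the tangent space at $x_0$ use the coordinates $z_\alpha=\sqrt{\Omega_0n_\alpha}\,a_\alpha$ and $z_N=dR$. Then (17) equals $\sum_b|z_b|^2$, and
$$
\dot z_b=in_b\Omega_0z_b,\qquad[z_b,\bar z_c]=n_b\Omega_0\delta_{bc}.
$$
All weights are positive, so by (16) $df_k$ contains no $\bar z_b$. Thus $df_k=C_kz$, where the $M\times N$ matrices $C_k$ obey (13).

Now evaluate the part of (4) quadratic in the fermions at $x_0$. The cubic terms of $\mathcal Q_k$ do not contribute, because $f_l(x_0)=0$. We get
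$$
G_{kl}\big|_{x_0}=\Omega_0\,\bar\chi\,\mathbf m\big(C_kC_l^\dagger+C_lC_k^\dagger-2\delta_{kl}\big)\chi+O(4).\tag{19}
$$
If $G_{kl}=0$, then $C_1$ is unitary. Hence $M=N$, the weights match, and the bound (14) holds.

**Deformed supersymmetry with $\mathcal N=2M$.** Put $C(\lambda)=\sum\lambda_kC_k$. For a unit vector $z$, the map $B(z):\lambda\mapsto C(\lambda)z$ is an isometry of $\mathbb R^{2M}$ onto $\mathbb C^M$. Taking for $z$ the basis vectors $\mathbf e_b$, we see from (13) that all weights are equal to $\nu$.

Identify $\mathbb R^{2M}$ with $\mathbb C^M$ by $B(\mathbf e_1)$. Polarizing $|B(z)\lambda|=|z||\lambda|$ shows that the real-linear operators
$$
B(i\mathbf e_1)=i,\qquad B:=B(\mathbf e_2),\qquad B(i\mathbf e_2)=iB,
$$
together with $B(\mathbf e_3)$ if $N\ge3$, square to $-1$ and anticommute pairwise. But an operator anticommuting with $i$ and $B$ commutes with $iB$. Hence $N=2$. The matrix $C(\lambda)$ has columns $\lambda$ and $B\lambda$, with $B$ antilinear.

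Suppose $M>2$. Take a unit vector $\lambda$ and a nonzero $\lambda'$ orthogonal to the complex span of $\lambda$ and $B\lambda$. This span is $B$-invariant, so $C(\lambda)^\dagger C(\lambda')=0$. Consider the real odd function
$$
i\Big[\sum\lambda_k\lambda_lG_{kl},\ \sum\lambda'_m\mathcal Q_m\Big].
$$
By (19), its leading term at $x_0$ is $-2i\nu\Omega_0\,\bar\chi C(\lambda')z+\text{c.c.}$ Closure of the algebra then requires $iC(\lambda')=C(\lambda'')$ for some $\lambda''$. This means $B(i\lambda')=iB\lambda'$, contradicting antilinearity. Since $M\ge N$ by (13), we conclude that $M=N=2$.

### B. Nonconserved supercharges ($\Lambda\neq0$)

Let $v$ be a left eigenvector of $\Lambda$ with eigenvalue $i\beta\neq0$. At a point with $H_0>E_0$ the $f_k$ are linearly independent over $\mathbb R$, so $\sum v_kf_k$ and $\sum\bar v_kf_k$ cannot both vanish. Take a nonzero component $\Phi$ of one of them. After changing the sign of $\beta$ if necessary,
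$$
\dot\Phi=i(m_A\Omega+\beta)\Phi .\tag{20}
$$

First, $U$ has a local minimum. Otherwise $U$ is decreasing, $\kappa\le0$, and the critical point has $U''(r_0)=0$ and $U(r_0)>E_0$. Choose $\Phi\ne0$ at this equilibrium. On the line $p=a_\alpha=0$, equation (20) gives
$$
m_Agu(r)+\beta=-U'(r)\,\partial_p\arg\Phi .
$$
The right-hand side vanishes to second order at $r_0$, which is impossible because $u'(r_0)\ne0$.

The local minimum is strict by analyticity, so it persists for $I$ slightly above $g$. A degenerate critical point of $W$ requires $V'=\rho V''$ and $\varepsilon V''=-1$. The first equation has isolated solutions unless $V''$ is constant, so degeneracy occurs for at most countably many $I$. We can thus choose a point $x$ on a nondegenerate stable circular orbit, with all $a_\alpha\neq0$. It has $H_0(x)>E_0$.

Take $\Phi$ with $\Phi(x)\ne0$ and expand it in a Fourier series in the angles $\varphi_\alpha=\arg a_\alpha$. Each term obeys (20), and some term $e^{i\sum j_\alpha\varphi_\alpha}\widetilde\Phi(r,p,|a_\alpha|)$ is nonzero at $x$. Near $x$,
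$$
\frac{d}{dt}\arg\widetilde\Phi=\Big(m_A-\sum_\alpha j_\alpha n_\alpha\Big)\Omega+\beta .
$$
The left-hand side averages to zero over each small radial oscillation. Since $\beta\ne0$, the average of $\Omega$ is one and the same constant $\Omega_*$ for all these orbits.

This average equals $\partial H_0/\partial I$ at fixed radial action $I_r$. Therefore $H_0=\Omega_*I+h(I_r)$. In particular, the circular orbits have $I=\Omega_*s^2$, and their radial frequency $h'(0)$ does not depend on $I$.

Substituting $I=\Omega_*s^2$ into $U_I'=0$ gives $V=\Omega_*^2s^2/2+\text{const}$. The squared radial frequency is then
$$
U_I''=4\Omega_*^2(1-\kappa s^2)=4\Omega_*^2-4\kappa\Omega_*I .
$$
Hence $\kappa=0$, and the system is the flat oscillator.

### C. The result

Combining Sections 3 and 4 with these restrictions, we obtain the following statements for the systems (2), under the assumptions of Section 2. Potentials are understood up to an additive constant.

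- **Scattering systems.** The maximal number of undeformed supercharges is $2M$ if $U$ is bounded below. Otherwise there are no supercharges.

- **Trapping systems.** If there is at least one supercharge, deformed or not, then $V$ is the Coulomb potential ($\nu=1$) or the oscillator potential ($\nu=2$). For these potentials, undeformed supercharges exist if and only if $M=N$ and $(m_1,\dots,m_N)$ is a permutation of $(n_1,\dots,n_{N-1},\nu)$. Their maximal number is then exactly $2d+2$, where $2^d$ is the largest power of two dividing the multiplicity of every weight in this list.

- **$\mathcal N=2M$ supersymmetry.** An algebra (4) with $\mathcal N=2M$ exists in exactly three cases:
  1. scattering systems with $U$ bounded below;
  2. the flat oscillator;
  3. trapping Coulomb or oscillator systems with $N=M=2$ and $n_1=m_1=m_2=\nu$.

For $\kappa=0$ and unit weights this gives the table of the Introduction.

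## 6. Quantum Coulomb-like system

The supersymmetry (11) survives quantization. Take $\kappa=0$, unit weights and $g>3/2$, and replace the bracket (1) by the graded commutator, so that $p=i\partial_r$. The Hilbert space is the product of $L^2(\mathbb R_+)$ and the Fock space of the $\xi_i$. The operator $\hat I$ is $g$ plus the number operator. On its eigenspace with eigenvalue $I$, let $\hat H$ act as
$$
H_I=-\frac12\partial_r^2+\frac{I(I-1)}{2r^2}+\frac\gamma r .
$$
This operator is essentially self-adjoint on $C_0^\infty(\mathbb R_+)$. It has the Schrödinger factorization [15]
$$
R_I=\frac{i}{\sqrt2}\Big(\partial_r-\frac Ir-\frac\gamma I\Big),\qquad R_I^\dagger R_I=H_I+\frac{\gamma^2}{2I^2},\qquad R_IR_I^\dagger=H_{I+1}+\frac{\gamma^2}{2I^2}.
$$

For $\gamma\ge0$ the zero modes $(r^Ie^{\gamma r/I})^{\pm1}$ of $R_I$ and $R_I^\dagger$ are not normalizable. The factor $Y_I$ in the polar decomposition $R_I=Y_I|R_I|$ is therefore unitary, and $Y_IH_I=H_{I+1}Y_I$.

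The unitary operator $\bigoplus_IY_{I-1}\cdots Y_g$ carries $H_g\otimes1$ to $\hat H$, and $1\otimes\chi_A^\dagger$ to $\chi_A^\dagger Y_{\hat I}$. Hence
$$
\hat Q_A=\chi_A^\dagger\,Y_{\hat I}\,\hat H^{1/2}\;:\qquad \hat Q_A\hat Q_B^\dagger+\hat Q_B^\dagger\hat Q_A=\delta_{AB}\hat H,\qquad\hat Q_A\hat Q_B+\hat Q_B\hat Q_A=0 .
$$

For $\gamma<0$ the bound levels of $H_I$ are $-\gamma^2/[2(I+n_r)^2]$, $n_r=0,1,\dots$. So the level $-\gamma^2/[2(g+n)^2]$ of $\hat H$ contains each Fock state with at most $n$ quanta exactly once. This is the state content of the $n$-th supersymmetric power of $\mathbb C^{N|M}$, in agreement with the $u(N|M)$ symmetry of Section 4C.

## 7. Concluding remarks

We have determined the Poincaré supersymmetry of $su(1,N|M)$-superconformal mechanics with a radial potential on all spaces of constant curvature. The repulsive Coulomb-like system has the full undeformed $\mathcal N=2M$ supersymmetry. Its supercharges (11) are algebraic but not polynomial in the momentum, so they lie outside the Ansätze tried in [3].

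For trapping systems, supersymmetry selects the same two potentials as Bertrand's theorem. In particular, the $\mathcal N=2M$ extensions to the sphere envisaged in [3] exist, within the class (2), only for $N=M=2$. In every dimension $N\ge2$, however, matching weights give spherical oscillator and Coulomb systems with $2d+2\ge2$ undeformed supercharges.

The classification is classical, and its negative statements concern supercharges that are smooth on the whole phase superspace. It does not cover $N=1$, where the bosonic part of $I$ cannot vary. It also does not cover Hamiltonians with additional terms linear in $I$, such as the second oscillator model of [3]. It would be interesting to extend it to those Hamiltonians and to Grassmannian phase superspaces.
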